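\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\CC}{\mathbb C}
\newcommand{\NN}{\mathbb N}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\cO}{\mathcal O}
\newcommand{\bl}{{\boldsymbol \ell}}
\newcommand{\ba}{{\boldsymbol \alpha}}
\newcommand{\bx}{{\mathbf x}}
\newcommand{\by}{{\mathbf y}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\theoremstyle{remark}
\newtheorem{Rk}[thm]{Remark}
\newtheorem{example}[thm]{Example}

\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}

\begin{document}

\title{Exponential-polynomial return sets by substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Scanlon and Yasufuku that the set of
solutions in $\NN^n$ of any finite system of exponential-polynomial equations
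over the algebraic integers is the set of times at which a rational point of
a torus $\Gm^N$, moved by $n$ commuting endomorphisms, lies in an algebraic
subgroup. The starting point is the system of equations itself, the
endomorphisms come from substitutions of variables, and the subgroup is the
kernel of an evaluation map.
\end{abstract}

\maketitle

\section{Introduction}

In search of a dynamical Mordell-Lang statement for several maps, Ghioca,
Tucker and Zieve raised a question \cite[Question 1.6]{GTZ1} whose second part
may be put as follows.

\begin{question}
\label{q}
Suppose that $\Phi_1,\ldots,\Phi_n$ are commuting endomorphisms of a complex
variety $X$, that $V \subseteq X$ is a closed subvariety, and that
$a \in X(\CC)$. Must the tuples $(\ell_1,\ldots,\ell_n) \in \NN^n$ with
$\Phi_1^{\circ \ell_1} \circ \cdots \circ \Phi_n^{\circ \ell_n}(a) \in V(\CC)$
form a finite union of sets $z + (G \cap \NN^n)$, with $z \in \NN^n$ and
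$G \leq \ZZ^n$?
\end{question}

On affine space counterexamples are easy to find. Translations $x \mapsto x+1$
and dilations $y \mapsto \alpha y$ produce the coordinates $\ell$ and
$\alpha^\ell$, and $V$ can impose any polynomial relation among these. For
group endomorphisms of semiabelian varieties, Ghioca, Tucker and
Zieve~\cite{GTZ2} obtained positive answers under additional hypotheses, along
with some counterexamples. Scanlon and Yasufuku~\cite{SY} then proved that
every exponential-polynomial set over the algebraic integers occurs, already
when $X$ is a torus and $V$ is a subgroup.

Most of their proof is spent constructing a linear dynamical system. (Our
description and numbering follow the arXiv version of~\cite{SY}.) They rewrite
the equations in a basis of binomial coefficients (Lemmas 3.2 and 3.3), use
congruences modulo auxiliary primes to find weights isolating a given
multi-index (Lemma 4.2), realize each term by means of powers of a nilpotent
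Jordan block (Proposition 4.3), and assemble the terms and the equations by
direct sums (Theorem 4.5). We know of no other proof of the full theorem in
the literature, but there are related constructions. Integer polynomials are
encoded by products of matrix powers in~\cite{BHHKP}, and by commuting
matrices, term by term through Kronecker products, in \cite[Section 3]{Bell}.
Conditions on a single linear recurrence sequence are realized by a single map
in \cite[Section 4]{CGSZ}.

In this note we replace the five steps just listed by one substitution
identity. We take the translations and dilations of the easy counterexamples
and let them act on the \emph{equations} instead of the points. This action is
linear and does not raise degrees, so it already is the required linear
system. The equations need no normal form and are not split into terms, and no
matrix has to be designed or raised to a power.

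The principle behind this is classical, and we claim only its use for this
theorem. Stable finite-dimensional spaces of functions are the usual means of
linearizing an action of an algebraic group \cite[Chapter I, \S 1]{Borel}. For
affine maps and polynomials of bounded degree, the same device appears in
program analysis; see~\cite{MS} and \cite[Section 4.1]{OBP}. Taking a function
as the initial vector, shifts as the maps and evaluation as the output is the
standard way to obtain a linear representation of a recognizable series
\cite[Chapter 1]{BR}. Our last step, which passes to a torus by choosing a
$\ZZ$-basis and exponentiating, is that of \cite[Section 5]{SY}. We give it in
full, and no result from these sources is assumed.

\section{Conventions and statement of the theorem}

Throughout, $\NN = \{0,1,2,\ldots\}$, $0^0 = 1$, and $\cO \subseteq \CC$ is the
ring of all algebraic integers. Endomorphisms of a torus are endomorphisms of
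algebraic groups.

\begin{Def}
The \emph{return set} $E(P,\Phi_1,\ldots,\Phi_n,Y)$ of a point $P$ to a target
$Y$ under self-maps $\Phi_1,\ldots,\Phi_n$ consists of those
$\bl = (\ell_1,\ldots,\ell_n) \in \NN^n$ for which
$\Phi_1^{\circ \ell_1} \circ \cdots \circ \Phi_n^{\circ \ell_n}(P)$ lies in $Y$.
\end{Def}

We use indeterminates $\bx = (x_i)$ and $\by = (y_{ij})$, where
$1 \leq i \leq n$ and $1 \leq j \leq m$. If $R$ is a commutative ring,
$\ba = (\alpha_1,\ldots,\alpha_m) \in R^m$ and $\bl \in \NN^n$, then $\ba^\bl$
denotes the array $(\alpha_j^{\ell_i})_{i,j}$.

\begin{Def}
\label{exppoly}
An \emph{$R$-exponential-polynomial set} is a set of the form
$$
Z = \{ \bl \in \NN^n ~:~ F(\bl;\ba^\bl) = 0 \},
$$
where $\ba \in R^m$ and $F = (F_1,\ldots,F_s) \in R[\bx;\by]^s$ for some $m$
and $s$.
\end{Def}

In~\cite{SY} each equation may have its own list of bases $\alpha_j$.
Concatenating the lists shows that the two definitions give the same sets.

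\begin{thm}[{Scanlon and Yasufuku \cite[Theorem 2.4]{SY}}]
\label{main}
Every $\cO$-exponential-polynomial set $Z \subseteq \NN^n$ equals
$E(P,\Phi_1,\ldots,\Phi_n,Y)$ for some torus $X = \Gm^N$ over $\QQ$, commuting
endomorphisms $\Phi_1,\ldots,\Phi_n$ of $X$, point $P \in X(\QQ)$ and
algebraic subgroup $Y \leq X$.
\end{thm}

\section{Some linear algebra on polynomials}

\begin{lem}
\label{subst}
Let $R$ be a commutative ring, let $\ba \in R^m$, and let $M$ be the
$R$-module of $s$-tuples of polynomials in $R[\bx;\by]$ of total degree at
most $d$. There are commuting $R$-linear maps
$\sigma_1,\ldots,\sigma_n:M \to M$ and an $R$-linear map
$\varepsilon:M \to R^s$ such that
$$
\varepsilon \, \sigma_1^{\ell_1} \cdots \sigma_n^{\ell_n} F = F(\bl;\ba^\bl)
\qquad \text{for all } F \in M \text{ and } \bl \in \NN^n.
$$
\end{lem}

\begin{proof}
Let $\sigma_i$ be the substitution
$$
x_i \mapsto x_i + 1, \qquad y_{ij} \mapsto \alpha_j y_{ij} \quad (1 \leq j \leq m),
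$$
with the other variables left fixed. It is $R$-linear and does not raise total
degree, so it acts on $M$. Different $\sigma_i$ involve disjoint sets of
variables, so they commute, and $\sigma_1^{\ell_1} \cdots \sigma_n^{\ell_n}$
replaces each $x_i$ by $x_i + \ell_i$ and each $y_{ij}$ by
$\alpha_j^{\ell_i} y_{ij}$. Take $\varepsilon$ to be evaluation at the point
where every $x_i$ is $0$ and every $y_{ij}$ is $1$.
\end{proof}

\section{Return sets on tori}

An integer $t \times N$ matrix $A = (a_{pq})$ defines a homomorphism
$[A]:\Gm^N \to \Gm^t$ over $\QQ$, namely
$(z_q)_q \mapsto (\prod_q z_q^{a_{pq}})_p$. For $v \in \ZZ^N$ put
$2^v := (2^{v_1},\ldots,2^{v_N}) \in \Gm^N(\QQ)$. The laws of exponents give
$[AB] = [A] \circ [B]$ and $[A](2^v) = 2^{Av}$.

\begin{proof}[Proof of Theorem~\ref{main}]
Let $F$ and $\ba$ define $Z$ as in Definition~\ref{exppoly}. Let $R$ be the
ring generated by the $\alpha_j$ and the coefficients of $F$, and apply
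Lemma~\ref{subst} with $d$ large enough that $F \in M$. Being generated by
finitely many algebraic integers, $R$ is a free $\ZZ$-module of finite rank.
Hence so are $M$ and $R^s$. Choose $\ZZ$-bases, so that $M = \ZZ^N$,
$R^s = \ZZ^t$, and $\sigma_1,\ldots,\sigma_n,\varepsilon$ are integer
matrices. Set
$$
X := \Gm^N, \qquad \Phi_i := [\sigma_i], \qquad P := 2^F, \qquad
Y := \ker [\varepsilon].
$$
The $\Phi_i$ commute because the $\sigma_i$ do, and for every $\bl \in \NN^n$
$$
[\varepsilon]\bigl(\Phi_1^{\circ \ell_1} \circ \cdots \circ \Phi_n^{\circ \ell_n}(P)\bigr)
= 2^{\varepsilon \sigma_1^{\ell_1} \cdots \sigma_n^{\ell_n} F}
= 2^{F(\bl;\ba^\bl)}.
$$
As $2$ is not a root of unity, this is the identity of $\Gm^t$ exactly when
the vector $F(\bl;\ba^\bl) \in \ZZ^t$ is zero, that is, when $\bl \in Z$.
\end{proof}

\section{Concluding remarks}

We record some by-products of the proof and work through an example.

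\begin{Rk}
The torus, the maps and the target depend only on $R$, $\ba$, $n$, $s$ and
$d$. One dynamical system therefore serves for all systems of equations with
these data, and only the starting point varies. If $R$ has rank $e$ over
$\ZZ$, then
$$
N = se\binom{n(m+1)+d}{d}.
$$
Since $\varepsilon$ is the identity on constant tuples, we have
$M = R^s \oplus \ker \varepsilon$. In a basis adapted to this splitting, $Y$
is the coordinate subtorus $z_1 = \cdots = z_{se} = 1$.
\end{Rk}

\begin{Rk}
Lemma~\ref{subst} exhibits any $R$-exponential-polynomial set as the return
set $E(F,\sigma_1,\ldots,\sigma_n,\ker \varepsilon)$ in a free $R$-module of
finite rank. This recovers \cite[Theorem 4.5]{SY}, without the hypothesis made
there that $R$ has no $\ZZ$-torsion.
\end{Rk}

\begin{Rk}
\label{smaller}
For one particular $F$, the module $M$ is usually much larger than necessary.
The proof of Theorem~\ref{main} is unchanged if $M$ is replaced by any
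additive subgroup that contains $F$ and is stable under the $\sigma_i$.
\end{Rk}

\begin{example}
In \cite[Example 6.3]{SY} the equation
$$
(1+\sqrt 2)^{\ell_1} \ell_1 \ell_2 - 21 \ell_2^2 - 5\sqrt 2\, \ell_1 = 0
$$
is realized on $\Gm^{36}$. Put $R = \ZZ[\sqrt 2]$, $\alpha = 1 + \sqrt 2$,
$y = y_{11}$ and $g = 21 x_2^2 + 5 \sqrt 2\, x_1$, so that $F = y x_1 x_2 - g$.
Write $(a,b,c,h;p,q,u,v)$, with $a,b,c,h \in R$ and $p,q,u,v \in \ZZ$, for the
polynomial
$$
y(a x_1 x_2 + b x_1 + c x_2 + h) + p g + q x_2 + u + v \sqrt 2 .
$$
These polynomials form a group of rank $12$ containing
$F = (1,0,0,0;-1,0,0,0)$, and substitution gives
\begin{align*}
\sigma_1(a,b,c,h;p,q,u,v) &= (\alpha a,\ \alpha b,\ \alpha(a+c),\ \alpha(b+h);\ p,\ q,\ u,\ v+5p),\\
\sigma_2(a,b,c,h;p,q,u,v) &= (a,\ a+b,\ c,\ c+h;\ p,\ q+42p,\ u+q+21p,\ v),\\
\varepsilon(a,b,c,h;p,q,u,v) &= h + u + v\sqrt 2 .
\end{align*}
By Remark~\ref{smaller}, the same equation is realized on $\Gm^{12}$. For
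instance,
$$
\sigma_1^3 \sigma_2 F = (\alpha^3,\alpha^3,3\alpha^3,3\alpha^3;-1,-42,-21,-15)
$$
lies in $\ker \varepsilon$ because $\alpha^3 = 7 + 5\sqrt 2$. This is the
solution $(\ell_1,\ell_2) = (3,1)$ noted in~\cite{SY}.
\end{example}

\end{document}
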